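\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\HIND}{HIND}
\DeclareMathOperator{\Rev}{Rev}

\title{The EMSR-b Heuristic Approximates the Optimal Revenue:\\ A Tight Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Belobaba's EMSR-b rule is the standard heuristic for dividing the seats of a flight among fare classes. It dates from 1992 and does well in numerical studies, but to our knowledge it has not been shown to earn any fixed fraction of the optimal revenue.

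We determine its competitive ratio for independent Poisson demands. For any capacity, number of classes and fares, EMSR-b earns a fraction $\kappa\approx0.4815$ of the revenue of a seller who sees all demand in advance, and this constant is exact. No online policy guarantees more than $1/2$. With two or more seats EMSR-b itself guarantees $1/2$, and at every capacity it earns at least half as much as the optimal online policy.

We also prove a guarantee of $1/e$ for continuous demands with increasing hazard rates, such as truncated normal demands. Simple examples show that no guarantee holds for unrestricted distributions, and that the earlier rule EMSR-a has none even for Poisson demands.

\section{Introduction}
\label{sec:intro}

The basic problem of revenue management is to sell $C$ identical seats to $n$ classes of customers. Each class pays its own fare, the class demands are random and independent, and cheaper classes book first. The seller must decide how many seats to protect for the later, more valuable customers. Littlewood~\cite{Lit72} solved the problem for two classes: sell a seat if the low fare is at least the high fare times the probability that the high class will need that seat. For more classes, the optimal protection levels are given by a dynamic program~\cite{Cur90,Wol92,BM93}.

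Practice has largely followed a shortcut, the \emph{expected marginal seat revenue} heuristics of Belobaba~\cite{Bel89,Bel92}. EMSR-a applies Littlewood's rule to each future class separately and adds up the protection levels. EMSR-b merges all future classes into one, gives the merged class their demand-weighted average fare, and applies Littlewood's rule once. EMSR-b is the version in wider use, and numerical comparisons usually find it close to optimal; see Talluri and van Ryzin~\cite[Chapter~2]{TvR04}.

These comparisons leave open whether EMSR-b has \emph{any} worst-case guarantee. There are two reasons for doubt. A rare, expensive class inflates the average fare, so the rule may hold seats that nobody valuable will buy. A large, cheap class dilutes the average, so the rule may sell seats that should have been held. Moreover, each protection level is computed without regard to the rule's own later decisions, so errors could accumulate over many classes.

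\subsection{Main Results}

\paragraph{The competitive ratio for Poisson demands.}
We show that the errors do not accumulate, and find the exact worst case. For $s>0$ put
\begin{equation}
\label{eq:constants}
h(s)=\frac{s}{e^s-1},\qquad
\rho(s)=1-e^{-s}\bigl(1-h(s)\bigr),\qquad
\kappa=\inf_{s>0}\frac{\rho(s)}{1+h(s)}\approx0.4815 .
\end{equation}
With Poisson demands, the competitive ratio of EMSR-b against the hindsight optimum is exactly $\kappa$ (Theorem~\ref{thm:poisson}). The same is true against the larger ex ante benchmark, also known as the deterministic linear program. For $C\ge2$ the guarantee improves to $1/2$. When the rule is run with nested booking limits, these bounds hold for every arrival order (Theorem~\ref{thm:order}).

The proof ranks the expected demand by fare and works with the resulting concave revenue curve $R$. We show by induction on $x\ge2$ that $x$ seats collect at least $2^{-u/x}R(u)$ from the best $u\le x$ units of expected demand. The exponential discount absorbs both kinds of error. When the rule refuses a customer, her fare is too small to raise the discounted target. When it accepts a customer, the bound for $x-1$ seats covers what is left. The argument never uses the optimal protection levels.

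\paragraph{Comparison with the optimal policy.}
With one seat and Poisson demands, the worst-case ratio between EMSR-b and the optimal online policy is exactly $\rho^*=\inf_s\rho(s)\approx0.8438$. Together with the bound for $C\ge2$, this makes EMSR-b a $2$-approximation at every capacity. We do not determine the exact ratio against this benchmark for $C\ge2$.

\paragraph{Demands with increasing hazard rates.}
EMSR-b is often applied with continuous demand forecasts. If these have increasing hazard rates, the rule earns at least $1/e$ of the ex ante benchmark (Theorem~\ref{thm:ihr}). This covers all log-concave densities on $[0,\infty)$, including truncated normal, uniform and exponential ones. We do not claim that $1/e$ is tight.

\paragraph{Related literature.}
Brumelle and McGill~\cite{BM93} and Robinson~\cite{Rob95} compared EMSR with the optimal policy and showed that it is suboptimal. Worst-case guarantees are known for other policies. The prophet inequality of Krengel, Sucheston and Garling~\cite{KS78} gives the tight ratio $1/2$ for one item, and Samuel-Cahn~\cite{SC84} attained it with a single threshold. Alaei~\cite{Ala14} obtained $1-1/\sqrt{C+3}$ for $C$ items against the ex ante relaxation, the benchmark we also use. Gallego, Li, Truong and Wang~\cite{GLTW15} and Wang, Truong and Bank~\cite{WTB18} proved guarantees of this kind for policies built on the same linear program under Poisson arrivals. In these works the policy is designed together with its analysis, whereas our policy is prescribed. Ball and Queyranne~\cite{BQ09} and Lan, Gao, Ball and Karaesmen~\cite{LGBK08} studied booking limits without demand distributions. The observation that low-to-high arrivals are worst for nested booking limits comes from that line of work.

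\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the model and the benchmarks. Section~\ref{sec:poisson} treats Poisson demands and Section~\ref{sec:ihr} treats increasing hazard rates. Section~\ref{sec:limits} gives the negative examples, and Section~\ref{sec:conclusion} lists open questions. Elementary estimates are collected in Appendix~\ref{sec:technical}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{The single-leg model.}
There are $C$ seats and $n$ classes with fares $p_1>\dots>p_n>0$. The demands $D_1,\dots,D_n$ are independent and nonnegative, with means $\lambda_j\in(0,\infty)$. We write $S_j=D_1+\dots+D_j$ and $\mu_j=\E S_j$, with $\mu_0=0$. Class $n$ arrives first and class $1$ last. Each request is accepted or rejected on arrival. Capacity and demands are integers, except in the continuous model of Section~\ref{sec:ihr}.

\paragraph{The revenue curve.}
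Let $p(u)=p_j$ for $u\in(\mu_{j-1},\mu_j]$, and let $p(u)=0$ for $u>\mu_n$. The \emph{revenue curve} is
\[
R(u)=\int_0^u p(v)\dd v .
\]
It is nondecreasing and concave, and $R(\mu_j)/\mu_j$ is the demand-weighted average fare of the top $j$ classes.

\paragraph{The EMSR-b rule.}
By \emph{seat $x$} we mean the next seat to be sold when $x$ seats remain. All seats are open to class $1$. For $j\ge1$, seat $x$ is \emph{open} to class $j+1$ if
\begin{equation}
\label{eq:rule}
p_{j+1}\ \ge\ \frac{R(\mu_j)}{\mu_j}\,\Pr[S_j\ge x],
\end{equation}
and is \emph{closed} otherwise. A request is accepted if the current seat is open to its class. The closed seats are $1,\dots,y_j$ for some \emph{protection level} $y_j\ge0$, and we set $y_0=0$. We write $\Rev$ for the expected revenue of this rule.

\paragraph{Benchmarks.}
Let $\OPT$ be the largest expected revenue of an online policy. Let $\HIND$ be the expected revenue from serving the best $C$ requests in hindsight. The \emph{ex ante optimal revenue} is
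\[
\max\Bigl\{\sum_j p_jz_j\ :\ \sum_jz_j\le C,\ \ 0\le z_j\le\lambda_j\Bigr\}=R(C).
\]
The expected sales of the hindsight solution are feasible for this program, so
\[
\OPT\le\HIND\le R(C).
\]

\paragraph{Poisson tails.}
Let $f_k(u)=e^{-u}u^k/k!$ and $\pi_x(u)=\sum_{k\ge x}f_k(u)$. For integers $x\ge1$ put
\[
h_x(u)=\frac{u\,(1-\pi_x(u))}{\pi_x(u)} ,
\]
so that $h_1$ is the function $h$ in \eqref{eq:constants}. The following estimates are proved in Appendix~\ref{sec:technical}.

\begin{lemma}
\label{lem:tails}
\leavevmode
\begin{enumerate}
\item[(a)] For every $x\ge1$, the function $h_x$ is decreasing.
\item[(b)] For $x\ge2$ and $\theta\in[0,1]$, we have $\pi_x(x-1+\theta)\ge\theta/(1+\theta)$.
\item[(c)] For $x\ge2$ and $0<u\le x$, we have $\pi_x(u)\le 2u/(3x)$.
\item[(d)] We have $0.48\le\kappa<1/2<\rho^*$.
\end{enumerate}
\end{lemma}

\section{EMSR-b with Poisson Demands}
\label{sec:poisson}

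\begin{theorem}
\label{thm:poisson}
Suppose that the demands are independent Poisson variables.
\begin{enumerate}
\item If $C=1$, then $\Rev\ge\kappa R(1)$ and $\Rev\ge\rho^*\OPT$.
\item If $C\ge2$, then $\Rev\ge R(C)/2$.
\item There are instances with one seat and three classes in which $\Rev/\HIND$ is arbitrarily close to $\kappa$, and others in which $\Rev/\OPT$ is arbitrarily close to $\rho^*$.
\end{enumerate}
In particular, over all instances, $\inf\Rev/\HIND=\inf\Rev/R(C)=\kappa$, and $\Rev\ge\OPT/2$.
\end{theorem}

\subsection{A price for each seat}

Represent the requests by a unit-rate Poisson process on $(0,\mu_n]$. A point at $u$ offers the fare $p(u)$, and points arrive in decreasing order of $u$. Seat $x$ is \emph{open at $u$} if it is open to the class containing $u$. For $u>\mu_n$ we regard all seats as closed. Define
\[
w_x(u)=\frac{R(u)}{u}\,\pi_x(u)=\frac{R(u)}{u+h_x(u)} .
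\]
Rule \eqref{eq:rule} then reads $p_{j+1}\ge w_x(\mu_j)$. The right side changes from class to class, but the rule behaves as if each seat had one fixed price.

\begin{lemma}
\label{lem:price}
For each $x\ge1$ there is a $t_x\in[\mu_1,\mu_n]$ such that, with $q_x=w_x(t_x)$:
\begin{enumerate}
\item[(a)] if $u\le t_x$, then $w_x(u)\le q_x\le p(u)$, and seat $x$ is open at $u$;
\item[(b)] if $u>t_x$, then $p(u)\le q_x$, with equality if seat $x$ is open at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $p(u)\ge w_x(u)$ is equivalent to
\[
p(u)h_x(u)\ge R(u)-up(u).
\]
The left side is nonincreasing by Lemma~\ref{lem:tails}(a), and the right side is nondecreasing. The inequality holds for $u\le\mu_1$ and fails for $u>\mu_n$. Since $p$ is left-continuous, it holds exactly on an interval $(0,t_x]$.

Write $t=t_x$ and let $u\le t$. Then $p(u)\ge p(t)\ge q_x$. Hence
\[
R(u)\le R(t)-(t-u)q_x=q_x\bigl(u+h_x(t)\bigr)\le q_x\bigl(u+h_x(u)\bigr),
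\]
that is, $w_x(u)\le q_x$. If $u$ lies in class $j+1$ with $j\ge1$, then $p_{j+1}\ge q_x\ge w_x(\mu_j)$, so the seat is open. This proves (a).

Now let $u>t$. We have $p(u)\le p(v)<w_x(v)$ for $v\in(t,u]$, and letting $v\downarrow t$ gives $p(u)\le q_x$. Suppose that the seat is open at $u$, and that $u$ lies in class $j+1$. Here $j\ge1$, and $p(\mu_j)>p_{j+1}\ge w_x(\mu_j)$, so $\mu_j\le t$. If $\mu_j=t$, then $p(u)\ge w_x(t)=q_x$. If $\mu_j<t$, then $t$ and $u$ lie in the same class, and $p(u)=p(t)\ge q_x$.
\end{proof}

Let $V_x(u)$ be the expected revenue that the rule collects from the points in $(0,u]$ when it starts with $x$ seats. Thus $\Rev=V_C(u)$ for all $u\ge\mu_n$. We have $V_0\equiv0$ and $V_x(0)=0$. Conditioning on the first arrival gives, away from class boundaries,
\begin{equation}
\label{eq:ode}
V_x'(u)=
\begin{cases}
p(u)+V_{x-1}(u)-V_x(u)&\text{if seat $x$ is open at $u$},\\
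0&\text{otherwise}.
\end{cases}
\end{equation}

\subsection{Warm-up: a single seat}

\begin{lemma}
\label{lem:one}
The function $V_1$ is nondecreasing, and $V_1\le q_1$. Moreover,
\begin{align}
V_1(s)&\ge\rho(s)\,w_1(s)&&\text{for }0<s\le t_1,\label{eq:one-a}\\
V_1(u)&\ge\frac{2\kappa}{1+u}\,R(u)&&\text{for }0<u\le1.\label{eq:one-b}
\end{align}
\end{lemma}

\begin{proof}
For $s\le t_1$ the seat is open on $(0,s]$, so
\[
V_1(s)=\int_0^sp(v)e^{-(s-v)}\dd v .
\]
The first factor is nonincreasing in $v$ and the second is increasing. Chebyshev's integral inequality gives $V_1(s)\le R(s)(1-e^{-s})/s=w_1(s)\le q_1$. Beyond $t_1$, the derivative $V_1'$ is either $q_1-V_1$ or $0$, so $V_1\le q_1$ throughout. Every accepted fare is at least $q_1$, and therefore $V_1'\ge0$.

Fix $s\le t_1$ and put $q=w_1(s)$. Then $p\ge q$ on $(0,s]$, and $R(s)-qs=qh(s)$. Hence
\[
V_1(s)\ge q(1-e^{-s})+e^{-s}\int_0^s(p(v)-q)\dd v=q\rho(s),
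\]
which is \eqref{eq:one-a}.

For $u\le1$, take $s=\min\{u,t_1\}$ and $q=w_1(s)$. Lemma~\ref{lem:price}(b) gives $R(u)\le R(s)+q(u-s)=q(u+h(s))$. By \eqref{eq:one-a} and the definition of $\kappa$,
\[
V_1(u)\ge\kappa q\,(1+h(s))\ge\kappa\,\frac{1+h(s)}{u+h(s)}\,R(u)\ge\frac{2\kappa}{1+u}\,R(u).
\]
The last step uses $h(s)\le1$ and $u\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}, part 1]
Lemma~\ref{lem:one} gives $\Rev\ge V_1(1)\ge\kappa R(1)$.

For the second bound, allow the online policy to see the position of each point as it arrives, which can only help. The optimal value then solves $(V^*)'=\max\{p-V^*,0\}$ with $V^*(0)=0$. On $(0,t_1]$ we have $p\ge q_1\ge V_1$, so $V^*=V_1$ there. Beyond $t_1$ we have $p\le q_1$, so $V^*$ never exceeds $q_1$. By \eqref{eq:one-a}, $\Rev\ge\rho(t_1)q_1\ge\rho^*\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}, part 3]
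Fix $s>0$ and $\delta\in(0,1)$, and put $q=1/h(s)>1$. Take one seat and, for small $\eps>0$, the classes
\[
(p_1,\lambda_1)=(1/\eps,\ \eps),\qquad
(p_2,\lambda_2)=(q,\ s),\qquad
(p_3,\lambda_3)=((1-\delta)q,\ 1/\eps).
\]
The seat is open to class $2$, because $w_1(\eps)<1<q$. As $\eps\to0$,
\[
w_1(\eps+s)\longrightarrow\frac{1+qs}{s+h(s)}=q ,
\]
so the seat is eventually closed to class $3$. Thus $\Rev\to q(1-e^{-s})+e^{-s}=q\rho(s)$.

Selling to class $3$ earns $(1-\delta)q$ in the limit. Selling to class $1$ when it appears, and to class $3$ otherwise, earns $1+(1-\delta)q=q(1-\delta+h(s))$ in the limit. These are lower bounds on the limits of $\OPT$ and $\HIND$. Now let $\delta\to0$ and minimize over $s$.
\end{proof}

\subsection{Two or more seats}

The next lemma says that the price of seat $x$ is not much smaller than the $x$-th increment of the revenue curve.

\begin{lemma}
\label{lem:slice}
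For $x\ge2$ and $\theta\in[0,1]$, we have $R(x-1+\theta)-R(x-1)\le(1+\theta)q_x$.
\end{lemma}

\begin{proof}
If $t_x\le x-1$, then all fares beyond $x-1$ are at most $q_x$, and we are done. Otherwise write $s=\min\{t_x,x-1+\theta\}=x-1+\eta$. By concavity, Lemma~\ref{lem:tails}(b) and Lemma~\ref{lem:price}(a),
\[
R(s)-R(x-1)\le\eta\,\frac{R(s)}s=\frac{\eta\,w_x(s)}{\pi_x(s)}\le(1+\eta)q_x .
\]
If $\eta<\theta$, then $s=t_x$, and the rest of the interval contributes at most $(\theta-\eta)q_x$.
\end{proof}

For $x\ge2$ define the target
\[
B_x(u)=
\begin{cases}
2^{-u/x}R(u)&\text{if }u\le x,\\
R(x)/2&\text{if }u\ge x.
\end{cases}
\]
Part 2 of Theorem~\ref{thm:poisson} follows from the next lemma by taking $x=C$ and $u$ large.

\begin{lemma}
\label{lem:main}
For all $x\ge2$ and $u\ge0$, we have $V_x(u)\ge B_x(u)$.
\end{lemma}

\begin{proof}
We use induction on $x$. It suffices to check, for all but finitely many $u$, that
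\begin{align}
B_x'(u)&\le0&&\text{if seat $x$ is closed at $u$},\label{eq:closed}\\
B_x'(u)+B_x(u)&\le p(u)+V_{x-1}(u)&&\text{if seat $x$ is open at $u$}.\label{eq:open}
\end{align}
Indeed, by \eqref{eq:ode} the continuous function $Z=V_x-B_x$ then satisfies $Z'\ge0$ where the seat is closed and $Z'\ge-Z$ where it is open. Since $Z(0)=0$, it stays nonnegative.

Write $g=2^{-u/x}$. For $u<x$ we have $B_x'(u)=g\,\bigl(p(u)-R(u)\ln2/x\bigr)$. If the seat is closed at such a point, then $t_x<u$. Lemmas~\ref{lem:price} and~\ref{lem:tails}(c) give
\[
p(u)\le q_x=\frac{R(t_x)\pi_x(t_x)}{t_x}\le\frac{2R(u)}{3x}.
\]
As $2/3<\ln2$, this proves \eqref{eq:closed} for $u<x$. For $u>x$ it is trivial.

Suppose from now on that the seat is open at $u$, so that $p(u)\ge q_x$. Then \eqref{eq:open} follows from
\begin{align}
(1-g)q_x+V_{x-1}(u)&\ge g\Bigl(1-\frac{\ln2}x\Bigr)R(u)&&\text{for }u<x,\label{eq:early}\\
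q_x+V_{x-1}(u)&\ge R(x)/2&&\text{for }u>x.\label{eq:late}
\end{align}
When $u=x-1+\theta$ with $\theta\in(0,1)$, we write $d=R(u)-R(x-1)$ and $\sigma=u/x$. Since $1-2^{-\sigma}\ge\sigma/2$ on $[0,1]$, Lemma~\ref{lem:slice} gives
\begin{equation}
\label{eq:gain}
(1-g)q_x\ge\frac{\sigma d}{2(1+\theta)} .
\end{equation}

\paragraph{Case 1: $x\ge3$.}
Here $V_{x-1}\ge B_{x-1}$ by induction. The right side of \eqref{eq:early} is at most $2^{-(u+1)/x}R(u)$.

If $u\le x-1$, then $u/(x-1)\le(u+1)/x$. So $V_{x-1}(u)$ alone is large enough.

If $u=x-1+\theta$, we use $2^{-z}\le1-0.6z$ for $z\in[0,1/3]$, together with $d\le\theta R(u)/u$. These give
\[
2^{-(u+1)/x}R(u)=\tfrac12\,2^{-\theta/x}R(u)\le\tfrac12R(u)-0.3\,\sigma d .
\]
Also $V_{x-1}(u)\ge R(x-1)/2=(R(u)-d)/2$. By \eqref{eq:gain}, it remains to show that $\sigma/(1+\theta)+0.6\,\sigma\ge1$. Since $\sigma\ge(2+\theta)/3$, this follows from
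\[
(2+\theta)(1.6+0.6\theta)-3(1+\theta)=0.2(1-\theta)+0.6\theta^2\ge0 .
\]

If $u>x$, then $V_{x-1}(u)\ge R(x-1)/2$, and Lemma~\ref{lem:slice} gives $q_x\ge(R(x)-R(x-1))/2$. Adding these proves \eqref{eq:late}.

\paragraph{Case 2: $x=2$.}
In this base case we use Lemma~\ref{lem:one} and $\kappa\ge0.48$. The right side of \eqref{eq:early} is at most $0.654\cdot2^{-u/2}R(u)$.

If $u\le1$, then $V_1(u)\ge0.96R(u)/(1+u)$. This suffices, because $(1+u)2^{-u/2}$ is increasing on $[0,1]$ and $0.654\sqrt2<0.96$.

If $u=1+\theta$, write $d=\eta R(1)$, where $0\le\eta\le\theta$ by concavity. By \eqref{eq:gain} and $V_1(u)\ge0.48R(1)$, the left side of \eqref{eq:early} is at least $(0.48+\eta/4)R(1)$. Convexity gives $2^{-\theta/2}\le2^{-\eta/2}\le1-0.29\eta$. So the right side is at most $0.463(1-0.29\eta)(1+\eta)R(1)$. The difference is at least
\[
(0.017-0.079\eta+0.134\eta^2)\,R(1),
\]
which is positive because the quadratic has negative discriminant.

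If $u>2$, put $s=\min\{t_2,2\}$ and $q=w_2(s)\le q_2$. By Lemma~\ref{lem:price}(b),
\[
R(2)\le R(s)+q(2-s)=2q+(1-\pi_2(s))R(s)=2q+(1+s)e^{-s}R(s).
\]
Since $V_1$ is nondecreasing, \eqref{eq:late} follows if $2V_1(s)\ge(1+s)e^{-s}R(s)$. For $s\le1$ this holds by \eqref{eq:one-b}, because $(1+s)^2e^{-s}\le4/e<4\kappa$. For $s>1$ we have $V_1(s)\ge\kappa R(1)\ge\kappa R(s)/s$, and
\[
s(1+s)e^{-s}\le\frac1e+\frac4{e^2}<0.91<2\kappa .\qedhere
\]
\end{proof}

\subsection{Arbitrary arrival orders}

When the classes are interleaved, protection levels are commonly enforced through \emph{nested booking limits}. A request is accepted if, after accepting it, the sales to classes $i,\dots,n$ total at most $\max\{C-y_{i-1},0\}$ for every $i$.

\begin{theorem}
\label{thm:order}
Suppose that the demands are independent Poisson variables and that EMSR-b is run with nested booking limits. Its expected revenue is at least $\kappa R(C)$, and at least $R(C)/2$ if $C\ge2$. This holds even if an adversary chooses the arrival order after seeing the demands.
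\end{theorem}

\begin{proof}
As in \cite{BQ09,LGBK08}, the point is that the low-to-high order is the worst. Fix the demands. The sets of requests that respect the limits are the independent sets of a laminar matroid. Under any order the accepted set is a maximal independent set, hence a basis. Under the low-to-high order it is the greedy basis of minimum total fare.

By Lemma~\ref{lem:price}, a seat that is open to one class is open to all more expensive classes, so $y_0\le y_1\le\dots\le y_{n-1}$. In the low-to-high order the booking limits therefore make the same decisions as rule \eqref{eq:rule}, and Theorem~\ref{thm:poisson} applies.
\end{proof}

\section{EMSR-b with Increasing Hazard Rates}
\label{sec:ihr}

In the continuous model the capacity is a positive real number and each $D_j$ has a density. The protection levels are $y_0=0$ and solutions of
\[
\frac{R(\mu_j)}{\mu_j}\,\Pr[S_j>y_j]=p_{j+1}.
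\]
If $x$ units remain when class $j+1$ arrives, it buys $\min\{D_{j+1},\max\{x-y_j,0\}\}$ units. A distribution with density $f$ and survival function $G$ has an \emph{increasing hazard rate} if $f/G$ is nondecreasing where $G>0$.

\begin{theorem}
\label{thm:ihr}
If the demands are independent and have increasing hazard rates, then $\Rev\ge R(C)/e$.
\end{theorem}

We use two classical results from reliability theory.

\begin{fact}[\cite{BMP63,BP65}]
\label{fact:ihr}
A sum of independent nonnegative variables with increasing hazard rates has an increasing hazard rate. If such a variable $S$ has mean $\mu$, then $\Pr[S>x]\ge e^{-x/\mu}$ for $0\le x<\mu$.
\end{fact}

The target is now
\[
B(u,x)=
\begin{cases}
e^{-u/x}R(u)&\text{if }u<x,\\
R(x)/e&\text{if }u\ge x.
\end{cases}
\]
Fix a class $j+1$ with $j\ge0$. Abbreviate $\mu=\mu_j$, $y=y_j$, $q=p_{j+1}$, $D=D_{j+1}$ and $\lambda=\lambda_{j+1}$. The two parts of the next claim limit the harm from protecting too much and from protecting too little.

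\begin{claim}
\label{claim:errors}
\leavevmode
\begin{enumerate}
\item[(a)] If $x\le y$ and $\mu\le u\le\mu+\lambda$, then $B(u,x)\le B(\mu,x)$.
\item[(b)] If $y<x<\mu$, then $p(x)\le eq$.
\end{enumerate}
\end{claim}

\begin{proof}
Both parts are trivial for $j=0$, so let $j\ge1$. Markov's inequality gives $qy\le R(\mu)$. Hence $\partial_uB=e^{-u/x}(q-R(u)/x)\le0$ in the range of (a) when $u<x$. For $u\ge x$, the function $B$ does not depend on $u$. This proves (a).

For (b), put $z=x/\mu$. Since $x>y$, Fact~\ref{fact:ihr} gives $q\ge e^{-z}R(\mu)/\mu$. Since $p$ is nonincreasing, $R(\mu)/\mu\ge zp(x)+(1-z)q$. Therefore
\[
p(x)\le q\Bigl(1+\frac{e^z-1}z\Bigr)\le eq .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:step}
For $x\ge0$, let $A=\min\{D,\max\{x-y,0\}\}$. Then
\[
\E\bigl[qA+B(\mu,x-A)\bigr]\ge B(\mu+\lambda,x).
\]
\end{lemma}

\begin{proof}
For $x\le y$ this is Claim~\ref{claim:errors}(a), so assume $x>y$. Let $G$ and $r$ be the survival function and hazard rate of $D$, and let $m(z)=\E[D-z\mid D>z]$. Differentiating $G(z)m(z)=\int_z^\infty G$ gives $m'=rm-1$ almost everywhere. Since $r$ is nondecreasing, $0\le rm\le1$. In particular $m\le\lambda$.

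We reveal $D$ gradually. Let $z^*$ be the smaller of $x-y$ and the essential supremum of $D$. For $0\le z<z^*$, put $a=\mu+m(z)$ and $b=x-z$, and define
\[
\Psi(z)=\E\bigl[(qD+B(\mu,x-D))\,\mathbf 1_{D\le z}\bigr]+G(z)\bigl(qz+B(a,b)\bigr).
\]
Then $\Psi(0)=B(\mu+\lambda,x)$. As $z\uparrow z^*$, either $G(z)\to0$, or $b\to y$ and Claim~\ref{claim:errors}(a) applies. In both cases the limit of $\Psi$ is at most $\E[qA+B(\mu,x-A)]$. So it suffices to show that $\Psi$ is nondecreasing.

The function $\Psi$ is locally absolutely continuous. Almost everywhere $\Psi'=G\cdot J$, where
\[
J=q+\frac{\mathrm d}{\mathrm dz}B(a,b)-r\,\bigl(B(a,b)-B(\mu,b)\bigr).
\]
Since $(a-b)'=rm\ge0$, each of the following two cases holds on an interval of $z$.

\paragraph{Case 1: $a<b$.}
Put $\sigma=a/b$. At $(a,b)$ we have $\partial_uB=e^{-\sigma}(q-R(a)/b)$ and $\partial_xB=e^{-\sigma}\sigma R(a)/b$. Rearranging,
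\[
J=(1-rm)\bigl[q-\partial_uB-\partial_xB\bigr]+r\bigl[qm+B(\mu,b)-B(a,b)-m\,\partial_xB\bigr].
\]
The first bracket equals $q(1-e^{-\sigma})+e^{-\sigma}(1-\sigma)R(a)/b$, which is nonnegative. So is the second, because $R(a)=R(\mu)+qm$ and
\[
B(a,b)+m\,\partial_xB=R(a)e^{-\sigma}\Bigl(1+\frac{\sigma m}b\Bigr)\le R(a)e^{-\mu/b}\le B(\mu,b)+qm .
\]

\paragraph{Case 2: $a\ge b$.}
Now $B(a,b)=R(b)/e$, whose derivative in $z$ is $-p(b)/e$. If $b<\mu$, then $B(\mu,b)=B(a,b)$, and $J=q-p(b)/e\ge0$ by Claim~\ref{claim:errors}(b). If $b>\mu$, then $p(b)=q$ and
\[
B(a,b)-B(\mu,b)\le\frac{R(b)-R(\mu)}e\le\frac{qm}e .
\]
Since $rm\le1$, we get $J\ge q-2q/e\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ihr}]
Let $U_j(x)$ be the expected revenue of EMSR-b from classes $j,\dots,1$ when $x$ units remain. Then $U_0(x)=0=B(0,x)$. By independence, $U_{j+1}(x)=\E[qA+U_j(x-A)]$. Lemma~\ref{lem:step} and induction give $U_j(x)\ge B(\mu_j,x)$ for all $j$ and $x$. Finally $B(\mu_n,C)\ge R(C)/e$, because $R(C)=R(\mu_n)$ when $\mu_n<C$.
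\end{proof}

\section{Where the Guarantees Fail}
\label{sec:limits}

Some assumption on the demands is needed.

\begin{example}
Take one seat. Class $1$ has fare $1$, and its demand is uniform on $\{0,1\}$. Class $2$ has fare $\eps$, and its demand is uniform on $\{0,M\}$. Class $3$ has fare $0.8\eps$ and demand $1$. Then $\Pr[S_2\ge1]=3/4$, and the average fare of the top two classes tends to $\eps$ as $M\to\infty$. For large $M$, EMSR-b sells to class $3$ and earns $0.8\eps$, whereas $\OPT\ge1/2$.

For the continuous model, add independent noise, uniform on $[0,\eta]$, to each demand. For small $\eta$ and large $M$ we get $y_2\le2\eta$, so the revenue is at most $0.8\eps+2\eta$.
\end{example}

Merging the future classes is also needed. EMSR-a protects, against class $j+1$, the sum over $i\le j$ of the number of integers $x\ge1$ with $p_i\Pr[D_i\ge x]>p_{j+1}$.

\begin{example}
Take one seat and Poisson demands. There are $k\ge3$ classes with distinct fares in $[1/2,1]$ and mean $1/k$ each. One further class has fare $1/k$ and mean $k$. Each of the first $k$ classes has $p_i\Pr[D_i\ge1]<1/k$, so EMSR-a offers the seat to the cheapest class. It earns at most $1/k+e^{-k}$, whereas $\OPT\ge(1-1/e)/2$.
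\end{example}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

For Poisson demands, the competitive ratio of EMSR-b is exactly $\kappa\approx0.4815$. Replacing the dynamic program by an average fare thus lowers the worst-case ratio by less than $0.02$. A constant guarantee persists for all continuous demands with increasing hazard rates.

Three questions remain. First, for Poisson demands the worst-case ratio against the optimal online policy lies between $1/2$ and $\rho^*\approx0.8438$. Is a single seat the worst case for this benchmark too? Second, our bound does not improve as $C$ grows beyond $2$. Is the ratio $1-O(1/\sqrt C)$, uniformly over fares and Poisson means? Third, the exact constant for increasing hazard rates is unknown.

\appendix

\section{Technical results}
\label{sec:technical}

We use the identities $\pi_x'=f_{x-1}$ and $uf_{x-1}(u)=xf_x(u)$. The function $f_k$ increases up to $k$ and decreases afterwards. So $\pi_x$ is convex on $[0,x-1]$ and concave beyond. The monotonicity behind the next claim is classical (see Teicher~\cite{Tei55}), and we include the short argument.

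\begin{claim}
\label{claim:teicher}
For every integer $k\ge1$, we have $1/2\le\pi_k(k)\le1-1/e$ and $\pi_{k+1}(k)\ge1-2/e>1/4$.
\end{claim}

\begin{proof}
We have
\begin{align*}
\pi_{k+1}(k+1)-\pi_k(k)&=\int_k^{k+1}f_k(u)\dd u-f_k(k)\le0,\\
\pi_{k+2}(k+1)-\pi_{k+1}(k)&=\int_k^{k+1}f_{k+1}(u)\dd u-f_{k+1}(k)\ge0 .
\end{align*}
So $\pi_k(k)$ decreases from $1-1/e$, and its limit is $1/2$ by the central limit theorem. Likewise $\pi_{k+1}(k)$ increases from $1-2/e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tails}]
(a) Write
\[
h_x(u)=\frac{\sum_{k<x}u^{k-x+1}/k!}{\sum_{k\ge x}u^{k-x}/k!}.
\]
The numerator is nonincreasing and the denominator is increasing.

(b) By Claim~\ref{claim:teicher} and concavity on $[x-1,x]$, we have $\pi_x(x-1+\theta)\ge(1+\theta)/4\ge\theta/(1+\theta)$.

(c) Let $x\ge3$. Consecutive terms of the sequence $xf_x(x)$ have ratio $(1+1/x)^{x+1}/e>1$. Hence
\[
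xf_x(x)\ge3f_3(3)>0.67>\pi_x(x).
\]
Since $\pi_x(u)/f_x(u)$ is increasing in $u$, it follows that $u\pi_x'(u)=xf_x(u)\ge\pi_x(u)$ on $(0,x]$. So $\pi_x(u)/u$ is nondecreasing there, and is at most $\pi_x(x)/x\le2/(3x)$.

Let $x=2$. On $[0,1]$, convexity gives $\pi_2(u)\le(1-2/e)u\le u/3$. On $[1,2]$, the bound $\pi_2'\le1/e$ gives $\pi_2(u)\le1-2/e+(u-1)/e$. This linear function is at most $u/3$ at both endpoints.

(d) Put $d=1-h(s)\in(0,1)$. Since $h(s)+s/2=(s/2)\coth(s/2)\ge1$, we have $d\le s/2$. Thus $\rho(s)\ge1-se^{-s}/2\ge1-1/(2e)$, which gives $\rho^*>1/2$.

The inequality $\rho(s)\ge0.48(1+h(s))$ is equivalent to $d\,(e^{-s}-0.48)\le0.04$. This is trivial for $s\ge1$. On $[0,1]$ the function $se^{-s}$ is concave, and its tangent at $s=1/3$ gives
\[
se^{-s}\le e^{-1/3}\Bigl(\frac19+\frac{2s}3\Bigr)\le0.08+0.48s .
\]
Together with $0\le d\le s/2$, this proves $\kappa\ge0.48$. Evaluating the ratio in \eqref{eq:constants} at $s=1/3$ gives $\kappa<0.482$.
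\end{proof}

\end{document}
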